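\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbf C}
\newcommand{\Ch}{\widehat C}
\newcommand{\Nb}{N_\partial}
\newcommand{\Ni}{N_\circ}
\newcommand{\li}{\lambda_\circ}
\newcommand{\est}{\widehat\vartheta}
\newcommand{\ora}{\widehat\vartheta_{oracle}}
\newcommand{\ex}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Poiss}{Poiss}

\begin{document}

\title{Optimal estimation of the volume of a convex body:\\ an elementary proof}
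\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
From a Poisson sample on a convex body in $\R^d$, Baldin and Rei\ss{} constructed a volume estimator which is minimax optimal, has exponentially small bias, and nearly attains the risk of the best unbiased estimator for known intensity. We give a short, self-contained proof of these results. It uses no stopping sets and quotes no theorem on random polytopes. The one geometric estimate needed, a bound on the expected missing volume, is obtained by integrating second differences of the gauge function. The argument also shows that the oracle inequality is asymptotically exact for all convex bodies in every dimension.
\end{abstract}

\section{Introduction}

The convex hull of a uniform sample estimates a convex support at the optimal rate, but its volume is too biased to be an optimal estimator of the volume, see \cite{KT}. \cite{Gay} corrected the bias by sample splitting. \cite{BR} found that a simple rescaling suffices, and that it has strong finite sample properties in the Poisson point process (PPP) model. In this model, for a convex body $C\subseteq\R^d$ and an intensity $\lambda>0$, the data are
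\[
X_1,\dots,X_N,\qquad N\sim\Poiss(\lambda|C|),
\]
where the $X_i$ are uniform on $C$, independent of each other and of $N$. Let $\Ch$ be the convex hull of the sample, and let $\Nb$ and $\Ni$ count the sample points on its boundary and in its interior. The estimators of Baldin and Rei\ss{} for known and unknown $\lambda$ are
\[
\ora=|\Ch|+\frac{\Nb}{\lambda},\qquad \est=\frac{N+1}{\Ni+1}\,|\Ch| .
\]
Their main result has two parts. First, $\ora$ has uniformly minimal variance among unbiased estimators (UMVU), and its risk has the minimax order $\lambda^{-(d+3)/(d+1)}$ (their Theorems 3.2 and 3.4). Second, $\est$ is nearly unbiased and inherits this risk through an oracle inequality (their Theorems 4.3 and 4.5).

The original proof obtains the law of $\Ni$ given $\Ch$ from stopping sets and set-indexed martingales. \cite{Bal} extended it to intersection stable classes of sets. \cite{LM1,LM2} derived the conditional law and the variance of $\ora$ from a general spatial Markov property, which in the second paper has a short proof by the multivariate Mecke equation. The rate and the oracle inequality need geometric input as well. For these, Baldin and Rei\ss{} quote a bound on the expected missing volume \citep{BL}, a deviation inequality \citep{Bru}, bounds on the moments of $\Nb$, and an identity of \cite{BeR}. The usual proofs of the first rest on cap coverings or on symmetrisation \citep{Gro}, and the second rests on the entropy bound of \cite{Bro}. For a fixed sample size $n$, \cite{CDH} give an elementary analysis of a closely related estimator, but their bound is of order $d/n$, which is slower than the minimax rate.

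We prove both parts without any of these tools. Beyond basic probability and convexity, we use only John's ellipsoid theorem. There are two main simplifications. In Section~\ref{sec:missing}, all the geometry is reduced to one first moment bound, which the Appendix proves by a telescoping integral. In Section~\ref{sec:unknown}, the oracle inequality follows from expanding a square conditionally on $\Ch$. The only estimate for $\Nb$ needed there, apart from $\Nb\le N$, is the variance formula for $\ora$ itself, and no auxiliary pseudo-estimator appears. In between, Section~\ref{sec:oracle} treats the oracle estimator, with a direct count in place of the spatial Markov property, and proves the minimax lower bound.

The resulting oracle inequality, Theorem~\ref{thm:main}, has an explicit constant and a smaller remainder than the original. Its leading factor tends to one uniformly over all convex bodies as $\lambda|C|\to\infty$. Baldin and Rei\ss{} proved convergence to one for $d\le2$, for smooth bodies of positive curvature and for polytopes, and left the general case open.

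\section{Digression on the convex hull and its missing volume}
\label{sec:missing}

A convex body is a compact convex set of positive volume. We fix a convex body $\mathbf E\subseteq\R^d$, $d\ge1$, and take as parameter class the family $\CC$ of all convex bodies $C\subseteq\mathbf E$. The closed unit ball is $B$. Throughout,
\[
n=\lambda|C|,\qquad \li=\lambda|\Ch|,\qquad M=\lambda|C\setminus\Ch|=n-\li,\qquad D=\frac{|C\setminus\Ch|}{|C|}=\frac Mn .
\]
Unless stated otherwise, $\lesssim$ means $\le$ up to a factor depending only on $d$.

We regard $\Ch$ as a random element of the space of compact convex subsets of $\mathbf E$ with the Hausdorff metric $d_H$, the empty set being an isolated point. This space is separable, and in terms of the support function $s_A(u)=\sup_{x\in A}\langle x,u\rangle$ we have $d_H(A,A')=\sup_{u\in B\cap\mathbb Q^d}|s_A(u)-s_{A'}(u)|$ for non-empty $A,A'$. Hence
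\begin{equation}\label{eq:sigma}
\sigma(\Ch)=\sigma\big(s_{\Ch}(u),\ u\in\R^d\big).
\end{equation}
Almost surely the sample is in general position, and then $\Nb$ is the number of vertices of $\Ch$. The volume is continuous, and the polytopes with at most $k$ vertices form a compact set. So $|\Ch|$ and $\Nb$ are almost surely measurable functions of $\Ch$.

The following bound is classical, cf.\ \cite{BL}. An elementary proof is given in the Appendix.

\begin{proposition}\label{prop:mean}
There is a constant $a\ge1$, depending only on $d$, such that $\E[D]\le a\,n^{-2/(d+1)}$ for every convex body $C$ and every $\lambda>0$.
\end{proposition}

The standard device of independent repetition turns this into a tail bound. It is cruder than that of \cite{Bru}, but sufficient here.

\begin{lemma}\label{lem:tail}
For every integer $m\ge0$,
\begin{equation}\label{eq:tail}
\P\big(D>\ex a\,(m/n)^{2/(d+1)}\big)\le \ex^{-m}.
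\end{equation}
In particular, $\P(D>1/2)\le\ex^{1-\kappa n}$ with $\kappa=(2\ex a)^{-(d+1)/2}\le1$.
\end{lemma}

\begin{proof}
For $m\ge1$, write the sample as the union of $m$ independent PPPs of intensity $\lambda/m$ on $C$. On the event in \eqref{eq:tail}, each of their convex hulls misses more than the fraction $\ex a(m/n)^{2/(d+1)}$ of $C$. By Proposition~\ref{prop:mean} and Markov's inequality, each does so with probability at most $1/\ex$. This proves \eqref{eq:tail}, which is trivial for $m=0$. For the last claim take $m=\lfloor\kappa n\rfloor$.
\end{proof}

\section{Known intensity $\lambda$: the oracle estimator}
\label{sec:oracle}

We find the conditional law of $\Ni$ by choosing which sample points are the vertices, in the manner of \cite{Efr} and \cite{Buc}. The resulting formula is a special case of those in \cite{LM1,LM2}.

\begin{lemma}\label{lem:cond}
Given $\Ch$, the number $\Ni$ has the law $\Poiss(\li)$.
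\end{lemma}

\begin{proof}
For $x\in C^k$ put $[x]=\conv\{x_1,\dots,x_k\}$, and let $V_k$ be the set of $x\in C^k$ for which $[x]$ has $k$ vertices. Among $k+j$ distinct points, a given $k$-tuple $x$ lists the vertices of the convex hull exactly when $x\in V_k$ and the other $j$ points lie in $[x]$. Therefore, for measurable $f\ge0$,
\begin{align*}
\E\big[f(\Ch)\one(\Ni=j)\big]
&=\ex^{-n}\sum_{k\ge0}\frac{\lambda^{k+j}}{(k+j)!}\binom{k+j}{k}\int_{V_k}f([x])\,|[x]|^j\,dx\\
&=\ex^{-n}\sum_{k\ge0}\frac{\lambda^{k}}{k!}\int_{V_k}f([x])\,\frac{(\lambda|[x]|)^j}{j!}\,dx ,
\end{align*}
where $0^0=1$ and the integral for $k=0$ means evaluation at $[x]=\varnothing$. Thus the conditional probability of $\{\Ni=j\}$ given $\Ch$ is proportional to $\li^j/j!$.
\end{proof}

\begin{theorem}\label{thm:oracle}
Let $\lambda>0$ be known. Then $\ora$ is a UMVU estimator of $|C|$, and for all $C\in\CC$
\[
\Var(\ora)=\frac1\lambda\,\E\big[|C\setminus\Ch|\big]\le a\,|C|^{(d-1)/(d+1)}\lambda^{-(d+3)/(d+1)} .
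\]
\end{theorem}

\begin{remark}
The use of the law of total variance below is taken from \cite{BR}, and so is the idea of testing against the events $\{\Ch\subseteq A\}$. Their analysis of Hausdorff balls is replaced by \eqref{eq:sigma}.
\end{remark}

\begin{proof}
By Lemma~\ref{lem:cond}, $\lambda\ora=\li+\Nb=\E[N\,|\,\Ch]$. This variable has mean $n$ and variance $\Var(N)-\E[\Var(N\,|\,\Ch)]=n-\E[\li]$. Since $\lambda(\ora-|C|)=\Nb-M$, this says
\begin{equation}\label{eq:moments}
\E[\Nb]=\E[M],\qquad \E[(\Nb-M)^2]=\E[M].
\end{equation}
Unbiasedness and the variance formula follow, and Proposition~\ref{prop:mean} gives the bound.

Now let $T$ be any estimator which is unbiased over $\CC$. Put $U=T-\ora$ and fix $C\in\CC$. For a convex body $A\subseteq C$, the sample conditioned on having no point in $C\setminus A$ is a PPP of intensity $\lambda$ on $A$. Hence
\[
\E_C\big[U\one(\Ch\subseteq A)\big]=\ex^{-\lambda|C\setminus A|}\,\E_A[U]=0 .
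\]
The left side then vanishes for every non-empty compact convex $A\subseteq C$, by dominated convergence along the bodies $C\cap(A+k^{-1}B)\downarrow A$. It also vanishes for $A=\varnothing$, which gives almost surely the same event as a singleton.

The events $\{\Ch\subseteq A\}$ are stable under intersection. They include the sure event and all events $\{s_{\Ch}(u)\le t\}$, so by \eqref{eq:sigma} they generate $\sigma(\Ch)$. Dynkin's lemma gives $\E_C[U\,|\,\Ch]=0$. Thus $\ora=\E_C[T\,|\,\Ch]$, and $\Var_C(\ora)\le\Var_C(T)$.
\end{proof}

The rate cannot be improved. We use the familiar family of balls with caps removed, cf.\ \cite{KT} and \cite{Gay}. In the PPP model the Bayes risk for this family can be bounded directly.

\begin{theorem}\label{thm:lower}
With the infimum taken over all estimators $T$, which may depend on $\lambda$,
\[
\liminf_{\lambda\to\infty}\ \lambda^{(d+3)/(d+1)}\inf_T\sup_{C\in\CC}\E_C\big[(T-|C|)^2\big]>0 .
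\]
\end{theorem}

\begin{proof}
Fix a ball $B_0\subseteq\mathbf E$; constants in this proof may depend on its radius. For large $\lambda$ and $\delta=\lambda^{-1/(d+1)}$, choose $m\gtrsim\delta^{1-d}$ directions at mutual angles at least $2\delta$. Open half-spaces with these normals cut off from $B_0$ disjoint caps $S_1,\dots,S_m$ of angular radius $\delta$. Their common volume $v$ has exact order $\delta^{d+1}=1/\lambda$. Let $C\in\CC$ be obtained from $B_0$ by deleting each cap independently with probability $1/2$.

The pairs (status of $S_j$, sample in $S_j$) are independent of each other and of the sample outside the caps. So the deletions remain independent given the data. With probability at least $1/2$ the cap $S_j$ contains no sample point, and then it is present with posterior probability $p=1/(1+\ex^{\lambda v})$, which is bounded away from $0$ and $1$. The maximal risk of any $T$ is therefore at least
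\[
\E\big[\Var\big(|C|\,\big|\,\text{data}\big)\big]\ge\tfrac12\,m v^2p(1-p)\gtrsim\lambda^{(d-1)/(d+1)-2}=\lambda^{-(d+3)/(d+1)}.\qedhere
\]
\end{proof}

\section{Unknown intensity $\lambda$: bias and oracle inequality}
\label{sec:unknown}

The errors of the two estimators differ by a single factor:
\begin{equation}\label{eq:errors}
\lambda(\ora-|C|)=\Nb-M,\qquad \lambda(\est-|C|)=\Nb R-M,\qquad R=\frac{\li}{\Ni+1}.
\end{equation}
We need only the first two conditional moments of $R$.

\begin{lemma}\label{lem:R}
Put $p=1-\ex^{-\li}$ and $w=\min(1,3/\li)$, with $w=1$ if $\li=0$. Then $\E[R\,|\,\Ch]=p$ and $\E[R^2\,|\,\Ch]\le p+w$.
\end{lemma}

\begin{proof}
If $\li=0$, then $R=0$. Otherwise we use Lemma~\ref{lem:cond}. For $Y\sim\Poiss(\nu)$, a shift of the summation index gives
\[
\E\Big[\frac{\nu^k}{(Y+1)\cdots(Y+k)}\Big]=\P(Y\ge k).
\]
The case $k=1$ is the first claim. From
\[
\frac1{(Y+1)^2}\le\frac1{(Y+1)(Y+2)}+\frac3{(Y+1)(Y+2)(Y+3)}
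\]
we get $\E[\nu^2/(Y+1)^2]\le\P(Y\ge2)+3\P(Y\ge3)/\nu$. The second claim follows, because $3\P(Y\ge3)\le\min(\nu,3)$.
\end{proof}

As in \cite{BR}, the price of not knowing $\lambda$ is measured by
\[
\alpha(\lambda,C)=\frac1{|C|}\bigg(\frac1\lambda+\frac{\Var(|C\setminus\Ch|)}{\E[|C\setminus\Ch|]}+\E[|C\setminus\Ch|]\bigg)
=\frac1n+\frac{\E[D^2]}{\E[D]} .
\]

\begin{theorem}\label{thm:main}
Let $\kappa=\kappa(d)>0$ be the constant of Lemma~\ref{lem:tail}. For all $C\in\CC$ with $n=\lambda|C|\ge1$,
\begin{gather}
0\le|C|-\E[\est]\le4|C|\,\ex^{-\kappa n/2},\label{eq:bias}\\
\E\big[(\est-|C|)^2\big]^{1/2}\le\big(1+9\alpha(\lambda,C)\big)\,\E\big[(\ora-|C|)^2\big]^{1/2}+3|C|\,\ex^{-\kappa n/4},\label{eq:oracleineq}\\
\alpha(\lambda,C)\lesssim\Big(\frac{\log (2n)}{n}\Big)^{2/(d+1)}.\label{eq:alpha}
\end{gather}
Moreover, $\alpha(\lambda,C)\le1+1/n$ for every $n>0$.
\end{theorem}

\begin{proof}
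Write $\alpha=\alpha(\lambda,C)$ and $F=\{D>1/2\}$. Outside $F$ we have $\li\ge n/2$, and $\P(F)\le\ex^{1-\kappa n}$ by Lemma~\ref{lem:tail}. For $n\ge1$ we also have $\E[N^2]\le2n^2$ and $\E[N^4]\le15n^4$.

By \eqref{eq:errors}, Lemma~\ref{lem:R} and \eqref{eq:moments}, $\lambda(|C|-\E[\est])=\E[\Nb\ex^{-\li}]\ge0$. Since $\Nb\le N$, the Cauchy--Schwarz inequality bounds this by $n\ex^{-n/2}+\sqrt2\,n\,\P(F)^{1/2}\le4n\ex^{-\kappa n/2}$. This is \eqref{eq:bias}.

For the risk, expand the square and use Lemma~\ref{lem:R} and $1-p\le w$:
\begin{align}
\E\big[(\Nb R-M)^2\,\big|\,\Ch\big]
&\le p\,(\Nb-M)^2+(1-p)M^2+w\Nb^2\notag\\
&\le(\Nb-M)^2+w\,(M^2+\Nb^2).\label{eq:square}
\end{align}
Here $w\le6/n+\one_F$. From $\Nb^2\le2(\Nb-M)^2+2M^2$ and \eqref{eq:moments} we obtain
\[
\E[M^2+\Nb^2]\le2\,\E[M]+3\,\E[M^2]\le3n\alpha\,\E[M],
\]
while $M\le n$, $\Nb\le N$ and the Cauchy--Schwarz inequality give
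\[
\E[(M^2+\Nb^2)\one_F]\le(1+\sqrt{15})\,n^2\,\P(F)^{1/2}\le9n^2\ex^{-\kappa n/2}.
\]
Taking expectations in \eqref{eq:square} and dividing by $\lambda^2$, we conclude that
\[
\E\big[(\est-|C|)^2\big]\le(1+18\alpha)\Var(\ora)+9|C|^2\ex^{-\kappa n/2}.
\]
Taking square roots yields \eqref{eq:oracleineq}.

The bound $\alpha\le1+1/n$ holds because $D\le1$. For \eqref{eq:alpha}, note that for $n\ge1$
\begin{equation}\label{eq:Mlower}
n\,\E[D]=\E[M]=\E[\Nb]\ge\P(N\ge1)\ge\tfrac12 .
\end{equation}
Let $m=\lceil2\log(2n)\rceil$ and $t=\ex a(m/n)^{2/(d+1)}$. By \eqref{eq:tail},
\[
\E[D^2]\le t\,\E[D]+\P(D>t)\le t\,\E[D]+(2n)^{-2}.
\]
Hence $\alpha\le t+2/n$, which proves \eqref{eq:alpha}.
\end{proof}

\begin{remark}
Theorem 4.5 of \cite{BR} has the remainder $c_1n^{2\gamma}\exp(-c_2n^\gamma)$, where $\gamma=(d-1)/(d+1)$. It follows from \eqref{eq:oracleineq} with $c_1=3|\mathbf E|$ and $c_2=\kappa/4$. The remainder can also be dropped altogether if $9$ is replaced by a constant depending only on $d$. Indeed, $\alpha\ge1/n$ and \eqref{eq:Mlower} give $\alpha\Var(\ora)^{1/2}\ge|C|/(2n^2)\gtrsim|C|\ex^{-\kappa n/4}$.
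\end{remark}

In particular, the mean squared error of $\est$ is $\lesssim\Var(\ora)$ for $n\ge1$. For $n<1$ it is at most $4/\lambda^2$, by \eqref{eq:square} with $w\le1$. By Theorems~\ref{thm:oracle} and~\ref{thm:lower}, $\est$ therefore attains the minimax rate over $\CC$.

By \eqref{eq:alpha}, the oracle inequality is asymptotically exact for every convex body. Baldin and Rei\ss{} suggested deducing this from the conjecture that $\lambda\Var(|C\setminus\Ch|)$ and $\E[|C\setminus\Ch|]$ always have the same order. The proof above bypasses that conjecture and does not settle it. For the special classes they treat, their bounds on $\alpha$ are sharper than \eqref{eq:alpha}.

\section{Appendix}
\subsection{Proof of Proposition~\ref{prop:mean}}

A point is likely to be covered by $\Ch$ if it is the centre of a large symmetric subset of $C$. This principle is due to \cite{BL}. We use it through the orthant argument familiar from \cite{BKST} and \cite{Dwy}. To see that most points are such centres, we use that the second differences of a convex function are non-negative and have a small integral. This step is a finite difference counterpart of the rolling ball lemma of \cite{SW}, and it takes the place of the cap covering.

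\begin{proof}
If $d=1$ and $C=[0,\ell]$, then $\P(x\notin\Ch)\le\ex^{-\lambda x}+\ex^{-\lambda(\ell-x)}$, so $\E[D]\le2/n$. Let $d\ge2$. For fixed $n$, the law of $D$ is unchanged by invertible affine maps of $C$. By the theorem of \cite{John}, every convex body has an affine image between $B$ and $dB$, so we may assume $B\subseteq C\subseteq dB$.

The gauge $g(x)=\inf\{s>0:x\in sC\}$ is positively homogeneous and subadditive, and $g(x)\le\|x\|$. In particular it is convex and $1$-Lipschitz, and $C=\{g\le1\}$. With the standard basis $e_1,\dots,e_d$ and $r>0$, put
\[
\Delta_r(x)=\sum_{i=1}^d\big(g(x+re_i)+g(x-re_i)-2g(x)\big)\ge0 .
\]

\emph{Step 1: points with small $\Delta_r$ are covered.} We claim that, for some $c=c(d)>0$,
\begin{equation}\label{eq:cover}
\P(x\notin\Ch)\le2^d\exp(-cnhr^{d-1})\qquad\text{if } g(x)=1-h<1\text{ and }\Delta_r(x)\le h .
\end{equation}
Let $\xi$ be a subgradient of $g$ at $x$. The function $y\mapsto g(x+y)-g(x)-\langle\xi,y\rangle$ is convex and non-negative, and its values at the $2d$ points $\pm re_i$ add up to $\Delta_r(x)$. So it is at most $h$ on the convex hull of these points, which contains $(r/\sqrt d)B$.

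Choose pairwise orthogonal vectors $v_1,\dots,v_d$ such that $v_1,\dots,v_{d-1}$ are orthogonal to $\xi$ and have length $r/\sqrt d$, while $v_d$ has length $h$. Then $g(x\pm v_i)\le g(x)+h=1$, for $i<d$ by the bound just shown and for $i=d$ by the Lipschitz property. Hence the $2^d$ simplices $\conv\{x,x\pm v_1,\dots,x\pm v_d\}$, one for each choice of signs, lie in $C$. Each has volume $h(r/\sqrt d)^{d-1}/d!$.

If $x\notin\Ch$, some closed half-space with $x$ on its boundary contains no sample point, and this half-space contains one of the simplices. A union bound and $\lambda\ge n/|dB|$ give \eqref{eq:cover}.

\emph{Step 2: $\Delta_r$ is small on average.} On a line parallel to $e_i$, the $i$-th summand of $\Delta_r$ has the form $\psi(t+r)-\psi(t)$, where $\psi$ is a first difference of $g$ and so $|\psi|\le r$. Its integral telescopes:
\[
\int_{-d}^{d}\big(\psi(t+r)-\psi(t)\big)\,dt=\int_d^{d+r}\psi(t)\,dt-\int_{-d}^{-d+r}\psi(t)\,dt\le2r^2 .
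\]
Let $X$ be uniform on $C$ and independent of the sample. Since $\Delta_r\ge0$ and $B\subseteq C\subseteq[-d,d]^d$, Fubini's theorem gives $\E[\Delta_r(X)]\lesssim r^2$.

We transfer this bound to each level set of $g$. Put $Z=X/g(X)$. For all $y$,
\[
g(Z+y)-g(X+y)\le g(Z-X)=g(Z)-g(X),
\]
so $\Delta_r(Z)\le\Delta_r(X)$ for every $r$. By homogeneity, for $0<s\le1$,
\begin{equation}\label{eq:level}
\E[\Delta_r(sZ)]=s\,\E[\Delta_{r/s}(Z)]\lesssim r^2/s .
\end{equation}

\emph{Step 3: integration over the levels.} By scaling, $\P(g(X)\le s,\,Z\in A)=s^d\,\P(Z\in A)$ for $0<s\le1$ and Borel sets $A$. So $g(X)$ is independent of $Z$ and has density $d\,s^{d-1}$ on $(0,1)$. We apply \eqref{eq:cover} at $x=(1-h)Z$, and bound $\P(\Delta_r(x)>h)$ by Markov's inequality and \eqref{eq:level}. As $d\ge2$, the density absorbs the factor $1/s$. For any measurable choice of $r=r(h)>0$ this gives
\begin{align*}
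\E[D]=\P(X\notin\Ch)&=d\int_0^1(1-h)^{d-1}\,\P\big((1-h)Z\notin\Ch\big)\,dh\\
&\lesssim\int_0^1\Big(\exp(-cnhr^{d-1})+\min(1,r^2/h)\Big)\,dh .
\end{align*}
Set $\varepsilon=n^{-2/(d+1)}$, substitute $h=\varepsilon t$ and choose $r=\varepsilon^{1/2}t^{-1/d}$. Then $nhr^{d-1}=t^{1/d}$ and $r^2/h=t^{-1-2/d}$, so
\[
\E[D]\lesssim\varepsilon\int_0^\infty\Big(\exp(-ct^{1/d})+\min(1,t^{-1-2/d})\Big)\,dt\lesssim n^{-2/(d+1)}.\qedhere
\]
\end{proof}

\end{document}
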